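# Coverage error of order 1/n for overlapping-batch and fixed-b intervals, without Gaussianity or Cramér's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to $O(1/n)$, the coverage probability of two-sided confidence intervals studentized by overlapping batches or by a lag window. The parameter is a smooth function of means of a weakly dependent time series, which may be non-Gaussian and even lattice-valued. The batch size $m$ may lie anywhere between $n^\varepsilon$ and a fixed fraction of $n$. With Brownian critical values, the only error larger than $O(1/n)$ comes from the bias of the variance estimator. Large overlapping batches and fixed-$b$ tests therefore have error $O(1/n)$, a rate previously proved for fixed-$b$ tests only in the Gaussian location model. Small batches typically have error of exact order $1/m$. A combination of several batch sizes attains error $O(1/n)$ with asymptotically the same length as the known-variance interval.

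## 1. The problem and previous results

Su, Pasupathy, Yeh and Glynn [1] construct confidence intervals from overlapping batches whose size is a fixed fraction of the sample. Their experiments show much better coverage than with small batches, and they leave the explanation open. The same question has been studied in econometrics for the fixed-$b$ tests of Kiefer and Vogelsang [2]. The best previous results we know are the following.

* **Mean of a Gaussian process.** Jansson [3] proved a fixed-$b$ error of $O(n^{-1}\log n)$. Sun, Phillips and Jin [4] obtained $O(1/n)$. Zhang and Shao [5] found the leading term and noted that non-Gaussian data may require a different strategy.
* **Mean of a non-Gaussian linear process.** Gonçalves and Vogelsang [6] obtained a fixed-$b$ bound weaker than $n^{-1/2}$.
* **A fixed number of disjoint batches.** He and Lam [7] proved $O(1/n)$ for i.i.d. data under Cramér's condition. For dependent data they modify the procedure, using gaps or regeneration cycles.
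* **Small bandwidths.** Götze and Künsch [8] and Lahiri [9] give Edgeworth expansions under a conditional Cramér condition. Without that condition, Cai, Lu and Zhang [10] and Jirak and Wu [11] prove Berry–Esseen bounds of order $n^{-1/2}$. The last two papers need much weaker moment and dependence assumptions than we do.

We prove a single formula with remainder $O(1/n)$. It allows non-Gaussian dependent data, nonlinear estimators, and both small and large batches. It requires no smoothness of the distribution of the data.

## 2. Results

Let $X_i=g(\eta_{i+j}:j\in\mathbb Z)\in\mathbb R^d$, where the innovations $\eta_j$ are i.i.d. We assume:

**(A1)** $X_0$ has all moments, and $\|X_0-E[X_0\mid\eta_{-r},\dots,\eta_r]\|_2=O(r^{-A})$ for every $A$.

**(A2)** $\theta=H(EX_0)$, where $H$ is $C^\infty$ near $EX_0$. The autocovariances $\gamma(l)$ of $\nabla H(EX_0)\cdot X_i$ satisfy $\sigma^2=\sum_l\gamma(l)>0$.

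Condition (A1) holds for functions of finite irreducible aperiodic Markov chains. It also holds for stationary ARMA processes and stable GI/GI/1 waiting times whose inputs have all moments. Condition (A2) covers ratios, autocorrelations, least-squares coefficients and the estimators in all three experiments of [1].

Put $\hat\theta_n=H(\bar X_n)$, and let $\hat\theta_{j,m}$ be the same estimator computed from $X_{j+1},\dots,X_{j+m}$. Fix $\varepsilon\in(0,1/2)$ and write $\beta=m/n$. Let $W^\circ$ be a Brownian bridge and $\zeta$ an independent standard normal variable.

We treat three variance estimators $\hat\sigma^2$. Each has a Brownian counterpart $Q$ and a bias factor $\rho_m$.

**OB: overlapping batches.** This is the fully overlapping OB-I estimator of [1]. For $n^\varepsilon\le m\le(1-\varepsilon)n$,
$$\hat\sigma^2=\frac{m}{(1-\beta)(n-m+1)}\sum_{j=0}^{n-m}(\hat\theta_{j,m}-\hat\theta_n)^2,$$
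$$Q=\int_0^{1-\beta}\frac{(W^\circ(u+\beta)-W^\circ(u))^2}{\beta(1-\beta)^2}\,du,\qquad \rho_m=\frac m{\sigma^2}E\min\{(\hat\theta_m-\theta)^2,1\}.$$

**XOB: extrapolated batches.** Fix $q\ge2$, and let $m\in[n^\varepsilon,n^{1-\varepsilon}]$ be divisible by $q$. Define $\hat\sigma^2,Q,\rho_m$ as the linear combinations of the OB quantities at batch sizes $jm/q$, $1\le j\le q$, with weights
$$\omega_j=\frac{(-1)^{q-j}j^q}{j!\,(q-j)!}.$$
For $q=2$ this is the known flat-top or lugsail correction [12, 13].

**LW: lag windows.** Let $w$ be the characteristic function of an even probability density, and assume that $w$ is piecewise $C^2$. The Bartlett, Parzen, Daniell and quadratic spectral windows qualify. Let $\varepsilon n\le m\le n$. If $w$ vanishes outside $[-1,1]$, allow $n^\varepsilon\le m\le n$. With $\hat u_i=\nabla H(\bar X_n)\cdot(X_i-\bar X_n)$, put
$$\hat\sigma^2=\frac1n\sum_{i,j}w\Big(\frac{i-j}m\Big)\hat u_i\hat u_j,\qquad \rho_m=\frac1{\sigma^2}\sum_l w(l/m)\gamma(l).$$
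Here $Q=\iint w((s-t)/\beta)\,dW^\circ(s)\,dW^\circ(t)$, defined as the limit of Riemann sums.

Negative numbers under square roots are replaced by zero. Put $\Psi_\beta(t)=P(|\zeta|\le t\sqrt Q)$.

**Theorem 1.** *Assume (A1) and (A2). For each of the three estimators, uniformly in the allowed $m$ and in $t$ in a compact subset of $(0,\infty)$,*
$$\boxed{P\big(\sqrt n\,|\hat\theta_n-\theta|\le t\hat\sigma\big)=\Psi_\beta\big(t\sqrt{\rho_m}\big)+O(1/n).}\tag{1}$$
*More generally, let*
$$\operatorname{err}(t,x)=P\big(\sqrt n(\hat\theta_n-\theta)\le t\hat\sigma+x\sigma\big)-P\big(\zeta\le t\sqrt{\rho_mQ}+x\big).$$
*Then, uniformly also in $x\in\mathbb R$, and with either strict or weak inequalities,*
$$\operatorname{err}(\pm t,x)=O(n^{-1/2}),\qquad \operatorname{err}(t,x)-\operatorname{err}(-t,-x)=O(1/n).\tag{2}$$

The case $x=0$ of (2) gives (1). Other values of $x$ give the power of the two-sided test, averaged over the alternatives $\pm x\sigma/\sqrt n$, to the same accuracy.

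**Corollary 2.** *Fix $\alpha\in(0,1)$ and let $\Psi_\beta(t_\beta)=1-\alpha$. Let $z$ be the normal $(1-\alpha/2)$-quantile and $\phi$ the normal density. Consider the interval $\hat\theta_n\pm t_\beta\hat\sigma/\sqrt n$.*

*(a) For OB and LW with $m\ge\varepsilon n$, the coverage is $1-\alpha+O(1/n)$.*

*(b) For OB, the limit $b_1=\lim m(\rho_m-1)$ exists. Uniformly in the allowed $m$, the coverage is*
$$1-\alpha+\frac{z\phi(z)b_1}{m}+O\Big(\frac1n+\frac1{m^2}\Big).$$

*(c) For XOB with $m\asymp n^{1/q}$, the coverage is $1-\alpha+O(1/n)$. The half-length, truncated at 1, has expectation*
$$\frac{z\sigma}{\sqrt n}\big(1+O(n^{-1+1/q})\big).$$

For a mean, $b_1=-\sigma^{-2}\sum|l|\gamma(l)$. Whenever $b_1\ne0$, part (b) shows that the error has exact order $1/m$ up to $m=\beta_0n$, for some $\beta_0>0$. Thus the rate in (a) is sharp, and $m=\sqrt n$ gives only $n^{-1/2}$. This gives a theoretical explanation of the advantage of large batches observed in [1].

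Large batches lengthen the interval by a constant factor [14]. Part (c) shows that this loss is not needed to obtain error $O(1/n)$.

The theorem applies to i.i.d. coin flips. For those data, the usual Wald interval has a coverage error that oscillates at order $n^{-1/2}$ [15]. The fluctuations of the batch variance estimator remove this oscillation.

We do not treat nonsmooth functionals such as quantiles, or the OB-II and OB-III variants of [1]. Our constants depend on the process.

**Method.** We first show that the joint moments of the numerator and the variance estimator match their Brownian values. We then show that their joint characteristic function is very small in the relevant directions. Finally, an expansion for smooth test functions transfers the moment estimates to probabilities.

The Fourier step builds on Götze's symmetrization method for quadratic forms [16, 17]. The expansion uses cumulant identities of the kind developed in [18, 19]. We prove the versions needed here.

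## 3. Reduction to polynomials

Put $\delta=\varepsilon/100$ and $\mu=m^{-1/2}$, so that
$$\mu\le n^{-50\delta},\qquad \mu^2\beta=1/n.$$
Throughout, $n$ is large and bounds are uniform in $m$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. We write $U\prec a$ if $\|U\|_p\le n^{o(1)}a$ for every fixed $p$.

### 3.1 Truncation

Let $Y_i$ be $X_i-EX_i$, augmented by a first coordinate
$$Y_i^1=\nabla H(EX_0)\cdot(X_i-EX_i)/\sigma .$$
Its long-run covariance matrix $\Sigma$ has $\Sigma_{11}=1$.

By interpolation, the approximation in (A1) holds in every $L^p$. Splitting a set of time indices at its largest gap shows that joint cumulants of $Y$ decay faster than any power of the diameter of that set. Hence batch means of $Y$ are $O(\mu)$ in every $L^p$. Outside an event of negligible probability, they are all at most $n^\delta\mu$.

Each joint cumulant of $\sum_{i\le m}Y_i$ is an affine function of $m$ plus $O(m^{-A})$, for every $A$. Taylor expansion of $H$ therefore gives, for OB and every $q$,
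$$\rho_m=1+b_1/m+\dots+b_{q-1}/m^{q-1}+O(m^{-q}).\tag{3}$$
For all three estimators, $\rho_m=1+O(1/m)$.

We make two replacements.

1. Replace $(H-\theta)/\sigma$ by a Taylor polynomial $h(y)=y^1+(\text{terms of degree}\ge2)$ of sufficiently high fixed degree.
2. Replace $Y_i$ by the centered version of $E[Y_i1_{\{|Y_i|\le r\}}\mid\eta_{i-r},\dots,\eta_{i+r}]$. By (A1) and a diagonal argument, we can choose integers $r\to\infty$ with $r=n^{o(1)}$ so that the change is negligible in every $L^p$.

Outside an event of negligible probability, these replacements change
$$Z=\sqrt n(\hat\theta_n-\theta)/\sigma,\qquad V=\hat\sigma^2/\sigma^2$$
by at most $n^{-3}$. From now on $Z$ and $V$ denote the resulting polynomials in $Y$. The sequence $Y$ is now $2r$-dependent and bounded by $2r$.

### 3.2 Forms

Let $W$ be Brownian motion with covariance $\Sigma$. Take $\zeta=W^1(1)$ and $W^\circ(s)=W^1(s)-s\zeta$. For an interval $I\subset(0,1]$ of length at most $\beta$, put
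$$S_I=\mu\sum_{i/n\in I}Y_i,\qquad B_I=\beta^{-1/2}\int_I dW.$$
Also put $S_*=\sqrt n\,\bar Y_n$ and $B_*=W(1)$. Each index carries a coordinate label, which we usually suppress. The decay of cumulants gives, for $k\ge2$ and all indices including $*$,
$$|\operatorname{cum}(S_{I_1},\dots,S_{I_k})|\le C_k\mu^{k-2},\qquad |\operatorname{Cov}(S_I,S_J)-\operatorname{Cov}(B_I,B_J)|\le C\mu^2.\tag{4}$$

A *form of degree* $p\ge1$ is an expression $P(S)=\int S_{I_1}\cdots S_{I_p}\,d\nu$. Here $\nu$ is a signed measure on tuples of intervals such that, for each $j$ and every interval $J$ of length $\beta$,
$$|\nu|\{I_j\text{ meets }J\}\le C\beta.\tag{5}$$
Such measures have bounded total mass, so products of forms are forms. The vector $\hat S=\sqrt m\,\bar Y_n$ consists of forms, because it equals $\beta\sum_IS_I$ over a partition of $(0,1]$.

An *even statistic* is a sum $\sum_{k\ge0}\mu^kP_k$ with boundedly many terms, where $P_k$ is a sum of boundedly many forms of degree congruent to $k$ modulo 2. For an *odd statistic*, the degrees are congruent to $k+1$. The *leading part* is $P_0$, and the *Brownian version* is $P_0(B)$.

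**Lemma 3.** *The statistic $\sqrt\beta Z$ is odd, with Brownian version $\sqrt\beta\zeta$. The statistic $V$ is even, with Brownian version $Q$ and leading part*
$$V_0=\frac1n\sum_{i,j}K(i/n,j/n)Y_i^1Y_j^1,\qquad K(s,t)=K_0(s,t)-\kappa(s)-\kappa(t).$$
*Here $K_0$ is symmetric, $C/\beta$-Lipschitz, and zero for $|s-t|\ge C\beta$. The function $\kappa$ is $C$-Lipschitz. Also $EQ=1+O(\beta)$.*

*Proof.* The first claim follows from $\sqrt\beta Z=\mu^{-1}h(\mu\hat S)$.

For OB, $(1-\beta)V$ is the average over batches $I$ of $(U_I-\sqrt\beta Z)^2$, where $U_I=\mu^{-1}h(\mu S_I)$. Averaging instead over $I=(u,u+\beta]$, with $u$ uniform on $[0,1-\beta)$, omits only the last batch. That batch has weight $O(1/n)=O(\mu^2\beta)$. So the two averages of a monomial differ by $\mu^2$ times a form of the same degree. This gives the claims with
$$K_0(s,t)=\frac{|\{u\in[0,1-\beta]:s,t\in(u,u+\beta]\}|}{\beta(1-\beta)^2}$$
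and $EQ=1$. XOB follows by linearity.

For LW take $K_0(s,t)=w((s-t)/\beta)$. Partition $(0,1]$ into $\lceil1/\beta\rceil$ equal cells. The function $w'$ has locally bounded variation. Applying the fundamental theorem of calculus in both variables on each product of cells therefore gives
$$\beta K_0(s,t)=\int1_I(s)1_J(t)\,d\nu,$$
where $\nu$ satisfies (5). Thus $V=\nabla h(\mu\hat S)^\top\Omega\,\nabla h(\mu\hat S)$, with
$$\Omega=\int\Big(S_I-\frac{n_I}m\hat S\Big)\Big(S_J-\frac{n_J}m\hat S\Big)^\top d\nu .$$
Here $n_I$ counts the points $i/n$ in $I$. Since $n_I/m=|I|/\beta+O(\mu^2)$, the statistic $V$ is even with the stated leading part. Moreover $EQ=1-\iint K_0=1+O(\beta)$.

In every case $\kappa(s)=\int K_0(s,t)\,dt-\frac12\iint K_0$, which is $C$-Lipschitz. ∎

The next lemma takes the place of Cramér's condition.

**Lemma 4.** *For every integer $R$ there is $c>0$ with the following property. Let $0<\tau\le c$ and let $M$ be an integer with $1\le M\le\max(1,c/\beta)$. There are points $s_1,\dots,s_L,t_1,\dots,t_L\in(0,1)$, with $L\le M/c$, at distance at least $2c\beta$ from each other and from $0$ and $1$, such that*
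$$\Gamma=\big[K(s_i,t_j+\tau\beta)-K(s_i,t_j)\big]_{i,j\le L}$$
*has operator norm at most $\tau/c$ and has at least $RM$ singular values at least $c\tau$.*

*Proof.* For LW use the rectangle $(0,1)^2$. The kernel $w(x-y)$ has infinite rank there, since the characteristic function of a density is strictly positive definite.

For OB and XOB put $w(x)=(1-|x|)_+$. Use the rectangle $(1,1+e)\times(0,e)$, with $0<e<\varepsilon$, and also $e<1/q$ for XOB. Interlacing points give triangular matrices with positive diagonal, so the rank is again infinite.

In all cases, for $(x,y)$ in the rectangle and $0\le l,l'<M$,
$$K_0\big(\beta(x+3l),\beta(y+3l')\big)=c_\beta\,w(x-y)1_{\{l=l'\}},\qquad c_\beta\asymp1,$$
provided $c$ is small. For a window not supported in $[-1,1]$, taking $c<\varepsilon$ forces $M=1$.

The determinant $\det[w'(x_i-y_j)]_{i,j\le R+1}$ cannot vanish almost everywhere. Otherwise, integrating in each $y_j$ would show that $w(x-y)-w(x-y_0)$ has rank at most $R$. So we can fix distinct points $x_i,y_j$ at which the determinant is nonzero and no $x_i-y_j$ is a break point of $w$.

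Use the points $\beta(x_i+3l)$ and $\beta(y_j+3l)$. Then $\Gamma$ is the sum of
$$-c_\beta\tau\, I_M\otimes\big([w'(x_i-y_j)]+O(\tau)\big)$$
and a matrix of rank at most one coming from $\kappa$. The latter has norm $O(M\beta\tau)=O(\tau)$. Hence at least $(R+1)M-1\ge RM$ singular values are of order $\tau$. ∎

## 4. Moments

**Lemma 5.** *Consider $k$ statistics, each even or odd. Their joint cumulant differs from that of their Brownian versions by $O(\beta^{k-1}\mu^j)$. Here $j=2$ if the number of odd statistics is even, and $j=1$ otherwise. The Brownian cumulant is $O(\beta^{k-1})$, and it vanishes when $j=1$.*

*Proof.* Expand into forms. By the Leonov–Shiryaev formula [20], a joint cumulant of $k$ products is a sum over those partitions of the factors that connect all $k$ products. Each partition contributes the product of the cumulants of its blocks.

Singleton blocks contribute zero. By $2r$-dependence, a block also contributes zero unless its intervals lie within $O(\beta)$ of one another. Choose a spanning tree on the $k$ forms and integrate from its leaves, using (5). The contributing tuples have mass $O(\beta^{k-1})$.

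By (4), a block of size $l$ contributes $O(\mu^{l-2})$. The total exponent of $\mu$, including the prefactors of the forms, has the parity of the number of odd statistics. It is zero only for pairings of leading parts. In these pairings, replacing the covariances by Brownian ones costs $O(\beta^{k-1}\mu^2)$.

The same counting applies to the Brownian cumulant, where only pairings occur. ∎

**Lemma 6.** *For every $p$, we have $\|Q-1\|_p=O(\sqrt\beta)$ and $E\max(Q,1/n)^{-p}=O(1)$. Moreover, $EV=\rho_mEQ+O(1/n)$.*

*Proof.* The first bound follows from Lemmas 3 and 5. For XOB it makes $P(Q\le1/2)$ negligible, which gives the second bound.

For OB and LW, $Q$ has the law of $\sum\lambda_j\zeta_j^2$, where the $\zeta_j$ are independent standard normals and the $\lambda_j\ge0$ are the eigenvalues of $K$. Given $p$, we can form $p$ disjoint groups of eigenvalues, each with sum at least some $c_p>0$. For small $\beta$, this follows from $\sum\lambda_j=1+O(\beta)$ and $\sum\lambda_j^2=O(\beta)$. On the remaining compact range of $\beta$, it follows from infinite rank and continuity of the eigenvalues in $\beta$. Therefore
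$$P(Q\le y)\le e\,Ee^{-Q/y}\le e(1+2c_p/y)^{-p/2}.$$
Since $p$ is arbitrary, the second bound follows.

Because $(\rho_m-1)(EQ-1)=O(1/n)$, the last claim is equivalent to $EV-EQ=\rho_m-1+O(1/n)$. This relation passes from OB to XOB by linearity, since $\sum\omega_j=1$.

For OB, let $\bar U$ be the average of the $U_I$. We have $EU_I^2=\rho_m+O(1/n)$. Lemma 5 gives
$$E\bar U=O(\mu),\qquad \operatorname{Cov}(\sqrt\beta Z,\bar U)=\beta+O(1/n).$$
The statistic $Z$ does not depend on $m$, so we may also apply Lemma 5 to it with $m=n$. This gives
$$EZ=O(n^{-1/2}),\qquad \operatorname{Var}Z=1+O(1/n).\tag{6}$$
Expanding the square yields $(1-\beta)EV=\rho_m-\beta+O(1/n)$. Hence $EV=\rho_m+O(1/n)$.

For LW, the entries of $\nabla h(\bar Y_n)\nabla h(\bar Y_n)^\top-\nabla h(0)\nabla h(0)^\top$ are even statistics with zero leading part and mean $O(1/n)$. Lemma 5 then gives $EV=E\Omega_{11}+O(1/n)$. Expand $(Y_i^1-\bar Y_n^1)(Y_j^1-\bar Y_n^1)$ and use $\sum|l\gamma(l)|<\infty$ to obtain
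$$E\Omega_{11}=\rho_m-\frac1{n^2}\sum_{i,j}w\Big(\frac{i-j}m\Big)+O(1/n)=\rho_m+EQ-1+O(1/n).\qquad∎$$

**From now on we replace $V$ by $V/\rho_m$.** Since $\rho_m=1+O(\mu^2)$, this is still an even statistic with leading part $V_0$. It satisfies $EV=EQ+O(1/n)$.

**Proposition 7.** *For fixed integers $a,b\ge0$, the difference $E[Z^aV^b]-E[\zeta^aQ^b]$ is $O(n^{-1/2})$. If $a$ is even, it is $O(1/n)$.*

*Proof.* Consider the cumulant of $a$ copies of $Z$ and $b$ copies of $V$. By Lemma 5, it differs from its Brownian value by $O(\beta^{a/2+b-1}\mu^j)$, where $j=2$ for even $a$ and $j=1$ for odd $a$.

This is $O(n^{-j/2})$ unless $(a,b)$ is $(1,0)$, $(2,0)$ or $(0,1)$. Those cases follow from (6) and the normalization of $V$.

The Brownian cumulants are bounded and vanish for odd $a$. Now express moments in terms of cumulants. In a moment with even $a$, the cumulants containing an odd number of copies of $Z$ occur in pairs. ∎

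## 5. Decay of the characteristic function

Put $\Lambda=n^{10\delta}$.

**Proposition 8.** *The quantity $Ee^{i(uZ+vV)}$ is negligible, uniformly for*
$$\Lambda\le|u|\le n\Lambda,\qquad n^{-\delta}|u|\le|v|\le n^\delta|u|.$$

For lattice data the conclusion can fail at $v=0$. The proof must therefore use the variance estimator.

### 5.1 Resampling

A *site* is a block of $r^3$ consecutive innovations. Its *footprint* is the block enlarged by $r$ on each side. Its *zone* is the block enlarged by $2r$ on each side. We use only sites with disjoint zones inside $[1,n]$.

Fix an independent copy of all the innovations. For a family $\mathcal A$ of sites, let $\Delta_{\mathcal A}\Phi$ be the change in a real statistic $\Phi$ when those sites are replaced by their copies. Resampling a site changes $Y$ only on its footprint, and the changes from different sites add. For $p\ge2$,
$$|Ee^{i\Phi}|^2\le Ee^{i\Delta_{\mathcal A}\Phi},\qquad \|\Delta_{\mathcal A}\Phi\|_p^2\le C_p\sum_{a\in\mathcal A}\|\Delta_a\Phi\|_p^2.\tag{7}$$
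The first inequality is Cauchy–Schwarz, after conditioning on everything outside $\mathcal A$. The second is Burkholder's inequality for the martingale that reveals the sites in turn. Its differences have norms at most $\|\Delta_a\Phi\|_p$.

Let $\xi_a=\Delta_a\sum_iY_i^1$. These variables are i.i.d. and bounded by $n^{o(1)}$. Each is a difference of two conditionally i.i.d. variables. Its characteristic function can therefore be written $1-D(x)$, with $0\le D\le1$.

The $r^3-2r$ central terms of $\xi_a$ form a difference of two independent sums, each with variance asymptotic to $r^3$. The other terms have total $L^2$ norm $O(r)$. Thus $E\xi_a^2\ge1$. Elementary inequalities for $1-\cos$ now give
$$D(x)\ge x^2/4\quad(|x|\le n^{-\delta}),\qquad D(x-y)\le2D(x)+2D(y)\quad(x,y\in\mathbb R).\tag{8}$$

**Lemma 9.** *Let $\Xi=\sum_{b\in\mathcal B}y_b\xi_b+\mathcal E$, where the $y_b$ depend only on innovations and copies outside the zones of $\mathcal B$. Suppose $\mathcal E\prec n^{-\delta}$. Suppose also that $\mathcal E$ is a polynomial in the $Y_i$ and their resampled versions, of degree at most $C_0$ and with coefficients at most $n^{C_0}$ in absolute value. Then for every $A$ there is $A'=A'(A,C_0,\delta)$ such that*
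$$|Ee^{i\Xi}|\le n^{A'}E\exp\Big(-\sum_{b\in\mathcal B}D(y_b)\Big)+O(n^{-A}).$$

*Proof.* Expand $e^{i\mathcal E}$ to order $\lceil2A/\delta\rceil$. The expected remainder is $O(n^{-A})$. The Taylor polynomial is a sum of monomials whose supremum norms add up to at most a fixed power of $n$.

Each monomial involves only boundedly many zones. Integrate out the $\xi_b$ belonging to the other zones of $\mathcal B$. Each contributes a factor $1-D(y_b)\le e^{-D(y_b)}$. Restoring the omitted factors costs a constant, since $D\le1$. ∎

### 5.2 Proof of Proposition 8

Put $\Phi=uZ+vV$.

**Case 1: $|v|\sqrt\beta\le n^{7\delta}$.** Here $|u|/\sqrt n\le n^{8\delta}\mu\le n^{-\delta}$. Choose a family $\mathcal B$ of $N=\lceil n^{1+2\delta}/u^2\rceil$ sites. They fit in $[1,n]$ because $|u|\ge\Lambda$.

We have $\Delta_b(Z-S_*^1)\prec1/n$, and (5) gives $\Delta_bV\prec\mu\beta$. By (7),
$$\Delta_{\mathcal B}\Phi=\frac u{\sqrt n}\sum_b\xi_b+\mathcal E,\qquad \mathcal E\prec\sqrt N\Big(\frac{|u|}n+|v|\mu\beta\Big)\le n^{-\delta}.$$
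By (8), $ND(u/\sqrt n)\ge n^{2\delta}/4$. Lemma 9 and (7) complete this case.

**Case 2: $|v|\sqrt\beta>n^{7\delta}$.** Put $\lambda=|v|/n\le n^{11\delta}$, and define
$$\tau=\min\Big(n^{-\delta},\frac{n^{-4\delta}}\lambda\Big),\qquad N_0=\frac{n^\delta}{\lambda\tau},$$
$$N=\lceil\min(N_0,mn^{-3\delta})\rceil,\qquad M=\lceil(N_0/N)^2\rceil .$$
Then $\Theta:=\lambda N\sqrt M\asymp n^\delta/\tau$. There are two possibilities.

* If $\tau<n^{-\delta}$, then $\tau\ge n^{-15\delta}$, $N\asymp n^{5\delta}$ and $M=1$.
* If $\tau=n^{-\delta}$, then $\Theta\asymp n^{2\delta}$. Either $M=1$, or $M\beta\le2n^{10\delta}/(v^2\beta)\le2n^{-4\delta}$.

In both situations Lemma 4 applies for any fixed $R$, and
$$\Theta(n^\delta\mu+N/m)=O(n^{-\delta}),\qquad \lambda\tau\sqrt N=O(n^{-3\delta/2}),\qquad \frac N{\tau m}=O(n^{-2\delta}).\tag{9}$$

*Placing the sites.* Take the points from Lemma 4. Pack $N$ sites next to each position $ns_i$, and call this family $\mathcal A$. Pack $N$ sites next to each of $nt_j$ and $n(t_j+\tau\beta)$, and call this family $\mathcal B$. By (9), the zones can be taken disjoint.

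Write $x_a\in(0,1)$ for the point to which a site $a$ is attached. There are $O(MN)$ sites in total. An index interval of length $O(m)$ meets $O(N)$ of them.

*Isolating a bilinear form.* We claim that
$$\Delta_{\mathcal A}\Delta_{\mathcal B}\Phi=\frac{2v}n\sum_{a,b}K(x_a,x_b)\xi_a\xi_b+\mathcal E,\qquad \mathcal E\prec n^{-\delta}.\tag{10}$$
The displayed sum is itself the double difference of a bilinear form in the sums of $Y^1$ over footprints. Applying (7) twice therefore gives $\|\mathcal E\|_p^2\le C_p\sum_{a,b}\|\mathcal E_{ab}\|_p^2$, where
$$\mathcal E_{ab}=\Delta_a\Delta_b\Phi-\frac{2v}nK(x_a,x_b)\xi_a\xi_b .$$
There are three contributions.

1. By the Lipschitz bounds of Lemma 3, the contribution of $vV_0$ to $\mathcal E_{ab}$, after the subtraction, is
$$\prec\lambda(N/m)\big(1_{\{|x_a-x_b|\le C\beta\}}+\beta\big).$$
Since $M\beta\le1$, the root sum of squares is $\prec\Theta N/m$.

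2. For a form $P$, let $\nu_{ab}$ be the $|\nu|$-mass of the tuples in which one interval meets footprint $a$ and another meets footprint $b$. Then $\Delta_a\Delta_bP\prec\mu^2\nu_{ab}$. By (5), $\nu_{ab}\le C\beta$ and $\sum_b\nu_{ab}\le CN\beta$. Hence $\sum_{a,b}\mu^4\nu_{ab}^2\le CMN^2/n^2$. As $V-V_0$ is $\mu$ times a sum of forms, $v(V-V_0)$ contributes $\prec\Theta\mu$.

3. Since $\Delta_a\Delta_bZ\prec n^{-3/2}$, the term $uZ$ contributes $\prec|u|n^{-3/2}MN\le n^\delta\Theta\mu$.

Together with (9), these bounds prove (10).

By (7), $|Ee^{i\Phi}|^4\le Ee^{i\Delta_{\mathcal A}\Delta_{\mathcal B}\Phi}$. Apply Lemma 9 with
$$y_b=\frac{2v}n\sum_aK(x_a,x_b)\xi_a .$$
The exponent $A'$ does not depend on $R$. It therefore suffices to prove
$$E\exp\Big(-\sum_bD(y_b)\Big)=O(n^{-R\delta}).\tag{11}$$

*Removing lattice effects.* The function $D$ may vanish away from zero, so we pass to small differences of the $y_b$. Pair each site $b$ attached to $t_j$ with a site $b'$ attached to $t_j+\tau\beta$. By (8),
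$$D(y_b)+D(y_{b'})\ge\tfrac12D(y_{b'}-y_b).$$
The vector of these differences is $G\xi$, where $\xi=(\xi_a)_{a\in\mathcal A}$ and
$$G=\frac{2v}n\,\Gamma^\top\otimes\mathbf 1_{N\times N}.$$
By Lemma 4 and (9), every row and column of $G$ has Euclidean norm $O(n^{-3\delta/2})$.

Let $g$ be an independent standard Gaussian vector. By Hoeffding's inequality and Gaussian tail bounds, all coordinates of $G\xi$ and $G^\top g$ are at most $n^{-\delta}$ in absolute value, outside an event of negligible probability. Using (8) twice, we obtain, up to negligible additive errors,
$$Ee^{-\sum_bD(y_b)}\le Ee^{-|G\xi|^2/8}=Ee^{ig\cdot G\xi/2}\le Ee^{-|G^\top g|^2/16}=\det(I+GG^\top/8)^{-1/2}.$$

At least $RM$ eigenvalues of $GG^\top$ are at least a constant times $(\lambda\tau N)^2\asymp n^{2\delta}/M$. The last expression is therefore at most
$$(1+cn^{2\delta}/M)^{-RM/2}\le(1+cn^{2\delta})^{-R/2}.$$
This proves (11) and the proposition. ∎

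## 6. Smooth test functions

Call a smooth function $f=f_n$ *admissible* if, for all $a,b$,
$$|\partial_z^a\partial_v^bf(z,v)|\le C_{ab}\,n^{11\delta(a+b)}(1+|z|+|v|)^C.$$

**Proposition 10.** *There are a fixed $J$ and random variables $P_{kab}$ such that, for every admissible $f$,*
$$Ef(Z,V)=Ef(\zeta,Q)+\sum_{k=1}^J\sum_{a+b\le3k}\mu^kE\big[\partial_z^a\partial_v^bf(\zeta,Q)\,P_{kab}\big]+O(n^{-2}).\tag{12}$$
*The $P_{kab}$ do not depend on $f$. They are polynomials in $W$ of bounded degree, are bounded in every $L^p$, and satisfy $P_{kab}(-W)=(-1)^{k+a}P_{kab}(W)$.*

*Proof.* **A cumulant identity.** We suppress coordinate labels. For fixed $L$ and smooth $g$ with polynomially bounded derivatives,
$$E[Y_ig(Y)]=\sum_{l=1}^{L-1}\frac1{l!}\sum_{j_1,\dots,j_l}\operatorname{cum}(Y_i,Y_{j_1},\dots,Y_{j_l})\,E\partial_{j_1\cdots j_l}g(Y)+O\big(r^{C_L}E\sup|\partial^Lg|\big).\tag{13}$$
The supremum is over derivatives of order $L$, and over the points obtained by multiplying the variables $Y_j$ with $|j-i|\le2Lr$ by a common factor in $[0,1]$.

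To prove (13), Taylor-expand $g$ in these variables to degree $L-1$. The remainder and its derivatives contribute the stated error.

Every other term is a monomial of degree less than $L$, times a function $U$ of the remaining variables. Apply the moment–cumulant formula to its product with $Y_i$, grouping partitions by the block that contains $Y_i$. If this block contains $U$, its cumulant vanishes, because the distances from $i$ then have a gap larger than $2r$. The blocks not containing $U$ give exactly the sum in (13).

**Terms.** A *term of order $k$* is a functional
$$T(S)=\mu^k\,\partial_z^a\partial_v^bf\big(S_*^1,V_0(S)\big)\int S_{I_1}\cdots S_{I_p}\,d\nu ,$$
where $a+b\le3k$ and $k+a+p$ is even. Here $p\ge0$, the index $*$ is allowed, and $\nu$ need only have bounded total variation. A term of order $k$ is $O(n^{-17\delta k})$ in $L^1$.

Taylor expansion at $(S_*^1,V_0)$ writes $f(Z,V)$ as $f(S_*^1,V_0)$, plus boundedly many terms of positive order, plus an error that is $O(n^{-2})$ in $L^1$.

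**Interpolation.** Take $W$ independent of $Y$, and put $S^s=sS+\sqrt{1-s^2}\,B$. Differentiate $ET(S^s)$ in $s$. Apply (13) to the part containing $S$, and Gaussian integration by parts to the part containing $B$. This gives
$$\frac d{ds}ET(S^s)=\sum_{l=2}^L\frac{s^{l-1}}{(l-1)!}E(\mathcal D_lT)(S^s)+O(n^{-2}).\tag{14}$$
For $l\ge3$, the operator $\mathcal D_l$ contracts the $l$th derivative of $T$ with the $l$th cumulant of $S$. The operator $\mathcal D_2$ contracts the second derivative with $\operatorname{Cov}S-\operatorname{Cov}B$.

To check the error in (14), note that each derivative in a variable $Y_j$ gains a factor $\mu n^{11\delta}\le n^{-39\delta}$. The rescaling in (13) changes every $S_I$ by at most 1. The total error is therefore $O(nr^{C_L}n^{-39\delta L})$, which is $O(n^{-2})$ for large fixed $L$.

By (4), $\mathcal D_lT$ is a sum of boundedly many terms. Their order is $k+2$ if $l=2$, and $k+l-2$ if $l\ge3$. Indeed, each derivative raises $a+b$ by at most one. It also changes the parity of $a+p$, since $S_*^1$ is linear and $V_0$ is quadratic.

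Integrate (14) from $s=0$, and repeat on the resulting terms. Each repetition raises the order. Terms of order greater than $J=\lceil1/\delta\rceil$ contribute $O(n^{-2})$. All the others end up evaluated at $S^0=B$, with bounded coefficients that do not depend on $f$. This is (12). ∎

The corrections in (12) are powers of $m^{-1/2}$, which may be much larger than $n^{-1/2}$. We now use Proposition 7 to bound their sum.

Let $\mathrm{He}_a$ be the probabilists' Hermite polynomials, and put $F_a(v)=E[\mathrm{He}_a(\zeta)f(\zeta,v)]$. Call $f$ *tame* if, for all $a,b$,
$$|F_a^{(b)}(v)|\le C_{ab}\big(1+|v|+1/\max(v,1/n)\big)^{C_{ab}}.$$

**Proposition 11.** *If $f$ is admissible and tame, then $Ef(Z,V)-Ef(\zeta,Q)=O(n^{-1/2})$. If $f$ is also even in $z$, the difference is $O(1/n)$.*

*Proof.* Take $j=1$ in the general case and $j=2$ in the even case. In the even case, the terms with $k=1$ in (12) vanish by the symmetry $W\mapsto-W$.

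The process $W^\perp=W-E[W\mid\zeta]$ is independent of $\zeta$ and determines $Q$. Expand each $P_{kab}$ in finitely many $\mathrm{He}_l(\zeta)$. The coefficients are functions of $W^\perp$ and are bounded in every $L^p$. Gaussian integration by parts gives $E[\mathrm{He}_l(\zeta)\partial_z^af(\zeta,v)]=F_{a+l}(v)$. Hence
$$Ef(Z,V)-Ef(\zeta,Q)=\mu^j\sum_{a,b}E\big[F_a^{(b)}(Q)\,U_{ab}\big]+O(n^{-2}).$$
The sum has boundedly many terms. The $U_{ab}$ are bounded in every $L^p$ and, for given $j$, do not depend on $f$.

Taylor-expand $F_a^{(b)}$ at $1$ to degree $j-1$. By tameness and Lemma 6, the remainder contributes $O(\mu^j\beta^{j/2})=O(n^{-j/2})$. Thus
$$Ef(Z,V)-Ef(\zeta,Q)=\sum_{a,b}c_{ab}F_a^{(b)}(1)+O(n^{-j/2}),\tag{15}$$
with boundedly many numbers $c_{ab}$ that do not depend on $f$. When $j=2$ only even $a$ matter, since $F_a=0$ for odd $a$.

Apply (15) to $f(z,v)=\mathrm{He}_a(z)(v-1)^b$, with $a$ even if $j=2$. The sum on the right equals $a!\,b!\,c_{ab}$. The left side is $O(n^{-j/2})$ by Proposition 7. So every relevant $c_{ab}$ is $O(n^{-j/2})$, and (15) proves the claim. ∎

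## 7. Proofs of the main results

### Proof of Theorem 1

We have divided $V$ by $\rho_m$, so we absorb the factor $\sqrt{\rho_m}$ into $t$. Let $|t|$ range over a compact subset of $(0,\infty)$.

**Cutoff.** Choose a smooth function $0\le\chi\le1$ that equals 1 on $[2n^{-\delta},n^\delta]$, is supported in $[n^{-\delta},2n^\delta]$, and satisfies $|\chi^{(b)}(y)|\le C_by^{-b}$. By Lemma 6, $Q$ lies in $(2n^{-\delta},n^\delta)$ outside an event of negligible probability. Applying (12) to $1-\chi(v)$ gives
$$E[1-\chi(V)]=O(n^{-2}).\tag{16}$$

Define $\Pi(x)=E[\chi(V)1_{\{Z-t\sqrt V\le x\}}]$. Its Fourier–Stieltjes transform is
$$\hat\Pi(u)=\int g_u(v)\,Ee^{i(uZ+vV)}\,dv,\qquad g_u(v)=\frac1{2\pi}\int\chi(y)e^{-i(ut\sqrt y+vy)}\,dy.$$

Suppose $\Lambda\le|u|\le n\Lambda$. The range $n^{-\delta}|u|\le|v|\le n^\delta|u|$ contributes a negligible amount, by Proposition 8.

Outside this range, the derivative of the phase in $g_u$ has absolute value at least $c(|v|+|u|y^{-1/2})$ on the support of $\chi$. Each integration by parts then gains a factor $O(n^\delta/(|u|+|v|))$. This range is therefore negligible too, and so is $\hat\Pi(u)$.

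**Smoothing.** Let $\vartheta$ be a real even Schwartz function whose Fourier transform equals 1 on $[-1,1]$. Put $\vartheta_\Lambda(y)=\Lambda\vartheta(\Lambda y)$ and $\Pi_1=\Pi*\vartheta_\Lambda$.

Esseen's inequality [21, Ch. V] applies to a bounded nondecreasing function $\Pi$ and a differentiable function $\Pi_1$ of bounded variation with the same limits at $\pm\infty$. It states that
$$\sup|\Pi-\Pi_1|\le C\int_{-T}^T\frac{|\hat\Pi(u)-\hat\Pi_1(u)|}{|u|}\,du+\frac{C\sup|\Pi_1'|}T .$$
Here the transforms agree for $|u|\le\Lambda$, and $|\Pi_1'|\le C\Lambda$. Taking $T=n\Lambda$ gives
$$\sup|\Pi-\Pi_1|=O(1/n).$$

In particular, shifting $x$ by $O(n^{-2})$ changes $\Pi$ by $O(1/n)$. Together with (16), this accounts for the replacements in Section 3.1 and for strict inequalities.

**Comparison.** We have $\Pi_1(x)=Ef_{t,x}(Z,V)$, where
$$f_{t,x}(z,v)=\chi(v)\int_{-\infty}^{t\sqrt v+x-z}\vartheta_\Lambda(y)\,dy.$$
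This function is admissible, uniformly in $t$ and $x$. Its Hermite coefficients are
$$F_a(v)=\chi(v)\,(G_a*\vartheta_\Lambda)(t\sqrt v+x),\qquad G_a(y)=E[\mathrm{He}_a(\zeta)1_{\{\zeta\le y\}}].$$
All derivatives of $G_a$ are bounded, and $\|\vartheta_\Lambda\|_1=O(1)$. So $f_{t,x}$ is uniformly tame.

By Fourier inversion, $G_0*\vartheta_\Lambda-G_0$ is uniformly negligible. Hence $Ef_{t,x}(\zeta,Q)$ differs negligibly from $P(\zeta\le t\sqrt Q+x)$.

Proposition 11 now gives the first bound in (2). The function $f_{t,x}-f_{-t,-x}$ is even in $z$, because $\vartheta$ is even. Proposition 11 therefore gives the second bound as well. ∎

### Proof of Corollary 2

Let $\psi(t)=P(|\zeta|\le t)$, so that $\Psi_\beta(t)=E\psi(t\sqrt Q)$. We have $EQ=1+O(\beta)$ and $E(Q-1)^2=O(\beta)$. Taylor expansion at $Q=1$ gives
$$\Psi_\beta^{(j)}(t)=\psi^{(j)}(t)+O(\beta),\qquad j=0,1,2,$$
on compact subsets of $(0,\infty)$.

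By Lemma 6, $t_\beta$ stays in such a subset, so $t_\beta=z+O(\beta)$. Since $\beta(\rho_m-1)=O(1/n)$, formula (1) shows that the coverage is
$$1-\alpha+z\phi(z)(\rho_m-1)+O\big(n^{-1}+(\rho_m-1)^2\big).$$
Parts (a) and (b) follow from $\rho_m=1+O(1/m)$ and (3).

For (c), take $\varepsilon<1/q$. For $0\le l<q$, the sum $\sum_j\omega_jj^{-l}$ is the $q$th finite difference of $x^{q-l}$ at zero, divided by $q!$. It equals 1 for $l=0$ and 0 otherwise. By (3), XOB therefore has $\rho_m=1+O(m^{-q})=1+O(1/n)$. This gives the coverage.

For the length, use the inequality $|\sqrt{y_+}-1-(y-1)/2|\le(y-1)^2$, valid for all real $y$. With Proposition 7, it gives $E\sqrt{V_+}=1+O(\beta)$. Truncation at 1 makes the exceptional event of Section 3.1 contribute a negligible amount. Since $t_\beta=z+O(\beta)$ and $\beta\asymp n^{-1+1/q}$, the claim follows. ∎
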